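\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\widetilde{\mathcal{T}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Residues and Segre classes]{Residues, Segre classes and cohomology
modulo nilradical for extraspecial $p$--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be the extraspecial group of order $p^{2n+1}$ and odd exponent $p$,
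let $h^*(P)$ be its mod $p$ cohomology modulo nilradical, and let $\T$ be the
subring inflated from the central quotient. Minh determined which monomials in
the Chern classes of $P$ belong to $\T$. For $p\ge5$ we decide this for every
element of $h^*(P)$, by means of residues. We then present the Chern subring as
a module for every $n$, and we determine $h^*(P)$ itself, exactly for $n=2$ and
outside codimension three in general. For $n=2$ one new generator is needed,
the class of a Segre variety. For every odd $p$ and every $n\ge2$ this integral
class is not generated by Chern classes and transfers, even modulo nilradical.
This answers a question of Green and Minh.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. For a finite group $G$, write $h^*(G)$ for the quotient
of $H^*(G,\F)$ by its nilradical. The group studied here is $P=P_n$,
extraspecial of order $p^{2n+1}$ and exponent $p$. If $Z$ is its center, the
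commutator makes $E=P/Z$ a symplectic space of dimension $2n$. Tezuka and Yagita
\cite{TY} computed the image $\T$ of $h^*(E)$ in $h^*(P)$, and with it $h^*(P)$
up to inseparable isogeny. For $n=1$ the whole cohomology ring was found by Leary
\cite{L}. Green and Leary \cite{GL} took up the problem of finding $h^*(P)$
exactly for all $n$. They showed that the subring $\ch(P)$ generated by Chern
classes is obtained from $\T$ by adjoining classes $\ka_0,\dots,\ka_{n-1}$ and
$\zeta$, which come from a faithful irreducible representation.

Much of the later work asks which expressions in the $\ka_r$ fall back into
$\T$. One has $\ka_0^s\in\T$ for $s\ge2^n$ \cite{GL}, but $\ka_0\notin\T$
(Green \cite{G}), and $\ka_r^p\in\T$ for all $r$ (Green and Minh \cite{GM}).
Finally Minh \cite[Theorem 4.1]{M} proved that $\prod\ka_i^{r_i}$ lies in $\T$
exactly when $r_0\ge2$ or $p$ divides every $r_i$. Our first aim is to settle
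the question for arbitrary classes. In Section~3 we define a ring $\E$ of
piecewise polynomial functions on the union of the Lagrangian subspaces of $E$.
Each $f\in\E$ has a residue $\partial_Wf$ along each isotropic subspace $W$ of
dimension $n-1$, and $\partial_W$ is a derivation. We prove that
\[
\T=\bigcap_W\ker\partial_W,\qquad\text{and}\qquad
h^*(P)\subseteq\E[\zeta]\quad\text{for } p\ge5
\]
(Theorem~\ref{thm:res}). Minh's theorem then follows from the chain rule
(Corollary~\ref{cor:minh}).

Green and Leary asked for all the relations in $\ch(P)$, and Green \cite{G}
found them for $n=2$. In Section~4 we obtain, for $p\ge5$ and every $n$, a
presentation of $\ch(P)$ as a $\T[\zeta]$--module, together with its Poincar\'e
series (Theorem~\ref{thm:chern}).

Green and Minh \cite{GM} enlarged $\ch(P)$ by transfers. Using a Massey product
for $p=3$, they showed that Chern classes and transfers need not generate mod
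$p$ cohomology modulo nilradical, and they left open the same question for
integral cohomology. In Section~5 we show that the answer is again negative, for
every odd $p$ and every $n\ge2$ (Theorem~\ref{thm:segre}). The counterexample is
the class $\sigma$ of a cone of decomposable tensors.

In the last section we prove that $\sigma$ is the only missing generator in
order $p^5$. For $n=2$ and $p\ge5$,
\[
h^*(P)=\E[\zeta]=(\T+\T\sigma+\T\ka_1+\T\ka_0)[\zeta]
\]
(Theorem~\ref{thm:two}). The integral and Brown--Peterson cohomology of this
group has been studied through spectral sequences by Yagita \cite{Y}; we do not
use those calculations. For general $n$ and $p\ge5$ we deduce that $h^*(P)$ and
$\E[\zeta]$ agree outside a closed set of codimension at least three
(Theorem~\ref{thm:general}). We have not been able to decide whether they are
equal for $n\ge3$.

Since $h^*(G)$ is concentrated in even degrees, we halve all degrees in it, so
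that $c_i$ has degree $i$. Classes from $H^*(G,\mathbb Z)$ and $H^*(G,\F)$ keep
their names in $h^*(G)$.

\section{Transfers and M\`ui invariants}

For an $\F$--vector space $U$ of dimension $m$, let $S(U)$ be the symmetric
algebra on $U^*$. First Chern classes identify it with $h^*(U)$. The M\`ui
invariant and the Dickson invariants \cite{D,Mu} are given by
\begin{equation}\label{eq:mui}
V(U,X)=\prod_{\ell\in U^*}(X+\ell)=\sum_{r=0}^m(-1)^{m-r}Q_r(U)X^{p^r}.
\end{equation}
Thus $V(U,X)$ is additive in $X$, $Q_m(U)=1$, and $(-1)^mQ_0(U)$ is the product
of the non-zero elements of $U^*$. The elements $Q_0(U),\dots,Q_{m-1}(U)$ are
algebraically independent. We put $Q_r(U)=0$ for $r<0$. When $L=U\oplus U'$, we
regard $U^*$ and $U'^*$ as subspaces of $L^*$. If $U'$ is a line with coordinate
$t$, then
\begin{equation}\label{eq:dickson}
Q_r(L)=Q_{r-1}(U)^p+Q_r(U)V(U,t)^{p-1}.
\end{equation}
We shall also use the elementary fact that
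\begin{equation}\label{eq:sum}
\sum_{v\in U}g(v)=0\qquad\text{if } g\in S(U)\text{ and }\deg g<m(p-1).
\end{equation}

Let $y_1,\dots,y_{2n}$ be dual to a symplectic basis of $E$. Set $S=S(E)$ and
\[
z_i=\sum_{j=1}^n\bigl(y_{2j-1}^{p^i}y_{2j}-y_{2j-1}y_{2j}^{p^i}\bigr).
\]
The maximal elementary abelian subgroups of $P$ are the preimages $A_L$ of the
Lagrangian subspaces $L$ of $E$. Fix a faithful irreducible representation
$\rho$ of $P$. Its restriction to $A_L$ is the sum of $p^n$ distinct characters
$\gamma+\ell$, $\ell\in L^*$, and $h^*(A_L)=S(L)[\gamma]$. Set
$\zeta=c_{p^n}(\rho)$ and $\ka_r=(-1)^{n-r}c_{p^n-p^r}(\rho)$ for
$0\le r\le n$, so that $\ka_n=1$. The following results are known.

\begin{thm}\label{thm:known}\
\begin{enumerate}
\item {\rm(Quillen \cite{Q})} Restriction embeds $h^*(P)$ in
$\prod_Lh^*(A_L)$.
\item {\rm(Tezuka--Yagita \cite{TY})} The sequence $z_1,\dots,z_n$ is regular,
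and $\T=S/(z_1,\dots,z_n)$.
\item {\rm(Green--Leary \cite{GL})} One has
$\ch(P)=\T[\ka_0,\dots,\ka_{n-1},\zeta]$. The classes $\ka_r$ and $\zeta$
restrict on $A_L$ to $Q_r(L)$ and $V(L,\gamma)$.
\item {\rm(Leary \cite[Theorem 6]{L})} If $n=1$ and $p\ge5$, then $h^*(P)$ is
generated by $\T$ and two elements, of degrees $p-1$ and $p$.
\end{enumerate}
\end{thm}

For (iv), note that all the other generators in Leary's presentation have
square zero.

Conjugation acts on $S(L)[\gamma]$ by the substitutions
$\gamma\mapsto\gamma+\ell$, and the ring of invariants is $S(L)[V(L,\gamma)]$.
Hence
\[
\T\subseteq\TT:=\prod_LS(L),\qquad h^*(P)\subseteq\TT[\zeta],
\]
where $\zeta$ is a polynomial variable over $\TT$. We write $f_L$ for the
components of $f\in\TT$.

Let $U$ be an isotropic subspace of dimension $j$, and choose a complement $E'$
to $U$ in $U^\perp$. The preimage $C_U$ of $U^\perp$ in $P$ is a direct product
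$U\times P'$, where $P'\cong P_{n-j}$ is the preimage of $E'$ (with $P_0=Z$).
The objects attached to $P'$ are written $\T'$, $\TT'$, $\zeta'$, and so on. By
the K\"unneth formula, $h^*(C_U)=S(U)\otimes h^*(P')$. The Lagrangians
containing $U$ are the spaces $U\oplus L'$ with $L'$ Lagrangian in $E'$. So
there is a projection
\[
\TT\longrightarrow\prod_{L\supseteq U}S(L)=S(U)\otimes\TT',\qquad f\mapsto f^U,
\]
and it maps $\T$ onto $S(U)\otimes\T'$. Define $\Delta\in\TT$ by
\[
\Delta_L=\prod_{0\ne\ell\in U^*}V(L',\ell)\quad\text{if } L=U\oplus L',
\qquad \Delta_L=0\quad\text{if } L\not\supseteq U.
\]
The next lemma extends the calculation in \cite[Proposition 4.4]{GM}, where
$j=1$.

\begin{lem}\label{lem:tr}
Let $\eta=\sum_{i<p^j}\eta_i\zeta'^{\,i}\in h^*(C_U)$, with
$\eta_i\in S(U)\otimes\TT'$. The transfer to $P$ of any representative of
$\eta$ is $\Delta\,\eta_{p^j-1}$, as an element of $h^*(P)$.
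\end{lem}

\begin{proof}
Apply the Mackey formula. If $L\not\supseteq U$, the restriction to $A_L$ is a
sum of transfers from a proper subgroup of $A_L$, and these vanish. If
$L=U\oplus L'$, take coset representatives for $P/C_U$ whose images are
orthogonal to $E'$. They fix $S(L)$ and send $\gamma$ to $\gamma+\ell$, with
$\ell$ running once over $U^*$. The restriction is therefore
\[
\sum_i(\eta_i)_L\sum_{\ell\in U^*}\bigl(\zeta'+V(L',\ell)\bigr)^i .
\]
The polynomial $v(X)=\prod_\ell(X-V(L',\ell))$ is additive and monic of degree
$p^j$, with derivative $\Delta_L$. Hence
\[
\sum_\ell\frac1{X-\zeta'-V(L',\ell)}=\frac{\Delta_L}{v(X-\zeta')}.
\]
Expanding in powers of $1/X$, we see that the inner sum is $0$ for $i<p^j-1$
and is $\Delta_L$ for $i=p^j-1$.
\end{proof}

For an isotropic subspace $U$, let $\pp_U$ be the kernel of $\T\to S(U)$. This
prime has height $n-\dim U$. Since $\pp_U+\pp_{U'}=\pp_{U\cap U'}$, for each
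prime $\pp$ of $\T$ there is a smallest $U$ with $\pp_U\subseteq\pp$. We call it
the \emph{span} of $\pp$. If $U$ is the span of $\pp$, then $S(L)_\pp=0$ unless
$L\supseteq U$. Consequently, for $f\in\TT$,
\begin{equation}\label{eq:local}
f^U\in S(U)\otimes\T'\quad\Longrightarrow\quad f\in\T_\pp .
\end{equation}
We pass from local to global statements by a standard depth argument.

\begin{lem}\label{lem:depth}
Let $N\subseteq N'$ be finitely generated modules over a Noetherian ring.
Suppose that $N$ is Cohen--Macaulay with full support, and that all associated
primes of $N'$ are minimal primes of the ring. If $x\in N'$ lies in $N_\pp$ for
every prime $\pp$ of height at most one, then $x\in N$.
\end{lem}

\begin{proof}
At a prime of height at least two, $N$ has depth at least two and $N'$ has depth
at least one, so $N'/N$ has depth at least one. Thus every associated prime of
$N'/N$ has height at most one.
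\end{proof}

\section{Residues for extraspecial $p$--groups}

An isotropic subspace $W$ of dimension $n-1$ will be called a \emph{wall}. It
lies in $p+1$ Lagrangians $L$. For each of them, let $t_L$ be a linear form on
$L$ with kernel $W$; the power $t_L^{p-1}$ does not depend on the choice. We say
that $f\in\TT$ \emph{has a residue along $W$} if there are $g\in S$ and
$c_L\in S(L)$ such that
\[
f_L=g|_L+c_L\,t_L^{p-1}\qquad\text{for all } L\supset W.
\]
In that case we put
\[
f|_W=g|_W,\qquad \partial_Wf=\sum_{L\supset W}c_L|_W\ \in S(W).
\]

\begin{lem}\label{lem:res}
The elements with a residue along $W$ form a subring of $\TT$ containing $\T$.
On this subring $\partial_W$ is well defined, and
\[
\partial_W(f_1f_2)=f_1|_W\,\partial_Wf_2+f_2|_W\,\partial_Wf_1 .
\]
Moreover $\partial_Wf=0$ if and only if $f^W\in S(W)\otimes\T'$.
\end{lem}

\begin{proof}
Here $E'$ is a plane, and $\T'=\F[a,b]/(a^pb-ab^p)$. In degree $d$, the ring
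$\T'$ has dimension $\min(d+1,p+1)$, and $\TT'$ has dimension $p+1$. Set
\[
\E'=\T'+\TT'_{\ge p-1}.
\]
This is a ring in which $\T'$ has codimension one. An element $f$ has a residue
along $W$ exactly when $f^W\in S(W)\otimes\E'$.

Define $\partial'\colon\E'\to\F$ to be zero in degrees other than $p-1$, and to
send $(c_{L'}t_{L'}^{p-1})_{L'}$ to $\sum c_{L'}$. On a form $g\in S(E')$ of
degree $p-1$ its value is $-\sum_{v\in E'}g(v)$, which is zero by
\eqref{eq:sum}. Thus $\ker\partial'=\T'$. If two homogeneous elements of $\E'$
of positive degree have a product of degree $p-1$, then both lie in $\T'$.
Hence $\partial'(f_1f_2)=f_1(0)\partial'f_2+f_2(0)\partial'f_1$. Since
$\partial_Wf=(1\otimes\partial')f^W$, all the assertions follow.
\end{proof}

Let $\E$ be the ring of those $f\in\TT$ which have a residue along every wall,
and put $\partial=(\partial_W)_W$. For $n=1$ this is the ring $\E'$ above. Let
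$I=\bigcap_W\pp_W$ and $\OO=\T/I\subseteq\prod_WS(W)$.

\begin{thm}\label{thm:res}\
\begin{enumerate}
\item The sequence $0\to\T\to\E\xrightarrow{\ \partial\ }\prod_WS(W)$ is exact.
\item $\E=\{f\in\TT\mid If\subseteq\T\}$.
\item For $0\le r\le n-1$ one has $\ka_r\in\E$, with
\[
\ka_r|_W=Q_{r-1}(W)^p,\qquad\partial_W\ka_r=Q_0(W)^{p-1}Q_r(W).
\]
\item If $p\ge5$, then $h^*(P)\subseteq\E[\zeta]$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Clearly $\partial\T=0$. Suppose that $\partial f=0$, and let $\pp$ be a
prime of $\T$ of height at most one. Its span is a Lagrangian or a wall. In
both cases $f\in\T_\pp$ by \eqref{eq:local}, using Lemma~\ref{lem:res} in the
second case. The ring $\T$ is a complete intersection, so $f\in\T$ by
Lemma~\ref{lem:depth}.

(ii) If $g\in I$ and $f\in\E$, then $\partial_W(gf)=g|_W\partial_Wf=0$, so
$gf\in\T$. Conversely, suppose that $If\subseteq\T$, and fix $W$. Choose
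$g\in S$ vanishing on every other wall but not on $W$. Then $gyf\in\T$ for each
linear form $y$ vanishing on $W$. Multiplication by $g$ is injective on
$S(W)\otimes(\TT'/\T')$, because $g|_W\ne0$. So the image of $f^W$ lies in
$S(W)\otimes\mathrm{soc}(\TT'/\T')$. This socle embeds in
$\Ext^1_{\T'}(\F,\T')$, which is one-dimensional as $\T'$ is Gorenstein. The
socle is therefore $\E'/\T'$, and $f$ has a residue along $W$.

(iii) By \eqref{eq:mui}, $V(W,t)^{p-1}\equiv Q_0(W)^{p-1}t^{p-1}$ modulo $t^p$.
Now use \eqref{eq:dickson}, and note that $p+1=1$ in $\F$.

(iv) Fix a wall $W$, and write $D=S(W)\otimes\E'$ and
$\widetilde D=S(W)\otimes\TT'$. Every element of $\TT'[\zeta']$ of degree $p-1$
or $p$ lies in $\E'[\zeta']$. So Theorem~\ref{thm:known}(iv) gives
$h^*(C_W)\subseteq D[\zeta']$. For $L=W\oplus L'$ we have
\[
V(L,\gamma)=\prod_{\ell\in W^*}\bigl(\zeta'+V(L',\ell)\bigr).
\]
Hence the restriction of $\zeta$ to $C_W$ is a monic polynomial in $D[\zeta']$,
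of degree $p^{n-1}$ in $\zeta'$.

Let $\xi=\sum f_i\zeta^i\in h^*(P)$, with $f_i\in\TT$. By repeated division, the
restriction of $\xi$ to $C_W$ has the form $\sum g_i\zeta^i$, where
$g_i\in D[\zeta']$ has degree less than $p^{n-1}$ in $\zeta'$. Such an expansion
is unique in $\widetilde D[\zeta']$. Therefore $f_i^W=g_i\in D$.
\end{proof}

Part (iv) fails for $p=3$ and $n=1$, because of the Massey product considered in
\cite{GM}.

\begin{cor}\label{cor:all}
Let $p\ge5$, and let $\xi=\sum f_i\zeta^i$ be any element of $h^*(P)$.
\begin{enumerate}
\item $\xi\in\T[\zeta]$ if and only if $\partial f_i=0$ for all $i$. In
particular, $\xi\in\T$ if and only if $\xi=f_0$ and $\partial f_0=0$.
\item $\xi^p\in\T[\zeta]$.
\item For $g\in\T$, one has $g\,h^*(P)\subseteq\T[\zeta]$ if and only if
$g\in I$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) restates the theorem, and (ii) holds because a derivation kills $p$th
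powers. In (iii), sufficiency is Theorem~\ref{thm:res}(ii). Necessity follows
from $\partial_W(g\ka_0)=g|_WQ_0(W)^p$.
\end{proof}

For polynomials in the Chern classes there is no restriction on $p$. The last
assertion below contains \cite[Theorem 4.1]{M}; compare also
\cite[Theorem 5.1]{M}.

\begin{cor}\label{cor:minh}
Let $F\in\T[X_0,\dots,X_{n-1}]$. Then $F(\ka_0,\dots,\ka_{n-1})\in\T$ if and
only if, for every wall $W$,
\[
\sum_{r=0}^{n-1}Q_r(W)\,\frac{\partial F}{\partial X_r}\Big|_W
\bigl(0,Q_0(W)^p,\dots,Q_{n-2}(W)^p\bigr)=0 .
\]
If $F$ has coefficients in $\F$, this holds if and only if
$F\in\F[X_1^p,\dots,X_{n-1}^p]+(X_0^2)$.
\end{cor}

\begin{proof}
By the chain rule and Theorem~\ref{thm:res}(iii), the residue of
$F(\ka_0,\dots,\ka_{n-1})$ along $W$ is $Q_0(W)^{p-1}$ times the displayed sum.
This proves the first assertion. The elements $Q_0(W),\dots,Q_{n-2}(W)$ and
$Q_{n-1}(W)=1$ are linearly independent over
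$\F[Q_0(W)^p,\dots,Q_{n-2}(W)^p]$. So, for constant coefficients, the condition
says that every $\partial F/\partial X_r$ vanishes at $X_0=0$. Write
$F=F_0+X_0F_1+X_0^2F_2$, with $F_0$ and $F_1$ free of $X_0$. The condition
becomes: $F_1=0$, and all partial derivatives of $F_0$ vanish.
\end{proof}

\section{The subring $\T[\ka_0,\dots,\ka_{n-1}]$}

Denote this subring by $\C$, so that $\ch(P)=\C[\zeta]$. As observed in
\cite{GL}, the identity $V(L,y_j|_L)=0$ gives
\begin{equation}\label{eq:rel}
\sum_{r=0}^n(-1)^ry_j^{p^r}\ka_r=0,\qquad1\le j\le2n .
\end{equation}
We show that no other module generators or relations are needed.

\begin{thm}\label{thm:chern}
Let $p\ge5$. As a $\T$--module, $\C$ is generated by
$\ka_0,\dots,\ka_{n-1}$ and $\ka_n=1$, with defining relations \eqref{eq:rel}.
The Poincar\'e series of $\ch(P)$ is
\[
\frac{\prod_{i=1}^{n-1}(1-T^{p^i+1})}{(1-T)^{2n}(1-T^{p^n})}
\Bigl(1-T^{p^n+1}+T^{p^n}\sum_{r=0}^{n-1}\bigl(T^{p^r}+T^{-p^r}-2\bigr)\Bigr).
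\]
\end{thm}

The proof rests on two lemmas. Let $\C_1=\sum_{r=0}^n\T\ka_r$ and
$B=S/(z_1,\dots,z_{n-1})$. Let $\Phi$ be the $n\times2n$ matrix with entries
$y_j^{p^r}$, $0\le r\le n-1$, and let $J$ be the matrix of the symplectic form.

\begin{lem}\label{lem:resol}
There is an exact sequence
\[
0\longrightarrow B^n\xrightarrow{\ J\Phi^{\mathrm t}\ }B^{2n}
\xrightarrow{\ \Phi\ }B^n\longrightarrow\C_1/\T\longrightarrow0,
\]
in which the $r$th basis vector of the last $B^n$ goes to $(-1)^r\ka_r$. The
module $\C_1/\T$ is Cohen--Macaulay of dimension $n-1$.
\end{lem}

\begin{proof}
The matrix $\Phi J\Phi^{\mathrm t}$ is alternating, with entry $z_{r-s}^{p^s}$
in position $(r,s)$ for $r>s$. So it vanishes over $B$. Let $M$ be the cokernel
of $\Phi$.

Let $v$ be a point of $E\otimes\overline{\mathbb F}_p$, and let $U\subseteq E$
be the smallest subspace with $v\in U\otimes\overline{\mathbb F}_p$. The first
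$\dim U$ Frobenius iterates of $v$, starting with $v$, form a basis of
$U\otimes\overline{\mathbb F}_p$. Hence $\Phi(v)$ has rank less than $n$ exactly
when $\dim U<n$. If moreover $z_1,\dots,z_{n-1}$ vanish at $v$, then these
iterates are orthogonal, so $U$ is isotropic. Thus the maximal minors of $\Phi$
cut out the union of the walls in $\mathrm{Spec}\,B$. Since $B$ is
Cohen--Macaulay of dimension $n+1$, they generate an ideal of grade two. By the
Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{E}, the complex is a
resolution of $M$. So $M$ is Cohen--Macaulay of dimension $n-1$, and its
associated primes are those of the walls.

We claim that $M$ has length one at the prime of a wall $W$. A change of basis
of $E^*$ alters $\Phi$ by column operations. We may therefore replace the $y_j$
by forms $x_1,\dots,x_{2n}$ such that $x_1,\dots,x_{n-1}$ restrict to a basis of
$W^*$ and the others vanish on $W$. Recall that the Moore determinant
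$\det(x_j^{p^r})$ is, up to a non-zero scalar, the product of one form from each
line in the span of the $x_j$ involved. Hence the leading minor of size $n-1$ is
a unit at $W$, and $M$ is cyclic there. For $j\ge n$, the maximal minor on the
columns $1,\dots,n-1,j$ is a unit times $x_j$, and it annihilates $M$. The claim
follows.

By \eqref{eq:rel} there is a surjection $M\to\C_1/\T$. Its composite with
$\partial$ is non-zero at every wall, by Theorem~\ref{thm:res}(iii). It is thus
injective at every associated prime of $M$, and hence injective.
\end{proof}

\begin{lem}\label{lem:ring}
If $p\ge5$, then $\C_1$ is a ring.
\end{lem}

\begin{proof}
Identify $\C_1/\T$ with the $\OO$--submodule $M=\partial\C_1$ of $\prod_WS(W)$,
and put $q_r=(Q_{r-1}(W)^p)_W$. We have
\[
\partial(\ka_r\ka_s)=q_r\,\partial\ka_s+q_s\,\partial\ka_r .
\]
By Theorem~\ref{thm:res}(i), it is enough to prove that $q_rM\subseteq M$. By
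Lemmas \ref{lem:depth} and \ref{lem:resol}, this will follow if
$q_r\in\OO_\pp$ for every prime $\pp$ of $\OO$ of height at most one.

This is clear if the span of $\pp$ is a wall. Otherwise the span $U$ has
dimension $n-2$, and the walls which contain $U$ are the sums of $U$ with the
lines of the four-dimensional space $E'$. Let $t$ be a coordinate on such a
line. By \eqref{eq:dickson}, $Q_{r-1}(W)^p$ is a polynomial in $t^{p(p-1)}$,
whose coefficients lie in $S(U)$ and do not depend on the line. So it suffices
to find a form of degree $p(p-1)$ on $E'$ which restricts to $t^{p(p-1)}$ on
every line, that is, which has value $1$ at every non-zero vector.

If $a_1,\dots,a_4$ are coordinates on $E'$, then
$1-\prod_{i}(1-a_i^{p-1})$ has these values. Each of its monomials has degree
$k(p-1)$ with $1\le k\le4\le p$. Multiply that monomial by
$a_i^{(p-k)(p-1)}$, where $a_i$ is a variable occurring in it. This leaves the
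values unchanged and produces the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
By Lemma~\ref{lem:ring}, $\C=\C_1$. By Lemma~\ref{lem:resol}, any relation
$\sum g_r\ka_r=0$ can be reduced by \eqref{eq:rel} to one with
$g_0=\dots=g_{n-1}=0$, and then $g_n=0$. From right to left, the three free
modules in Lemma~\ref{lem:resol} have generators in degrees $p^n-p^r$, $p^n$ and
$p^n+p^r$. Adding the series of $\T=B/(z_n)$ and dividing by $1-T^{p^n}$ gives
the formula.
\end{proof}

\begin{rem}
The hypothesis $p\ge5$ is needed. Let $p=3$ and $n=2$. On a line with coordinate
$u$, the residues of $\ka_1$, $\ka_0$ and $\ka_1^2$ are $u^4$, $u^6$ and $2u^{10}$.
If $\ka_1^2$ were in $\C_1$, some polynomial of degree at most $6$ would take the
value $0$ at the origin and $2$ elsewhere on $E$. This contradicts
\eqref{eq:sum}.
\end{rem}

\section{Segre classes}

In this section $p$ is any odd prime and $n\ge2$. Choose an orthogonal
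decomposition $E=E'\oplus E''$ with $\dim E'=2$. Then $P$ is the central product
of the preimages $P'$ and $P''$, and $\rho=\rho'\otimes\rho''$. Call a
Lagrangian \emph{split} if it has the form $L'\oplus L''$ with $L'\subset E'$
and $L''\subset E''$. The idea of separating the split Lagrangians from the
others is due to Green \cite{G}.

The group $P$ acts on $Y=\mathbb P(\rho')\times\mathbb P(\rho'')$. The tensor
product $\mathcal L$ of the two tautological line bundles is an equivariant
subbundle of $Y\times\rho$. Let $\pi_*$ be the Gysin map of $Y$ to a point in
$P$--equivariant integral cohomology, and set
\[
\sigma=\pi_*\,c_{p^n-1}\bigl((Y\times\rho)/\mathcal L\bigr).
\]
This is the equivariant class of the cone of decomposable tensors in $\rho$.
Its degree in $h^*(P)$ is
\[
p^n-1-\dim_{\mathbb C}Y=(p-1)(p^{n-1}-1).
\]

\begin{prop}\label{prop:segre}
The class $\sigma$ lies in $\TT$. One has
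\[
\sigma_L=\frac{Q_0(L)}{Q_0(L')\,Q_0(L'')}\quad\text{if } L=L'\oplus L''
\text{ is split},
\]
and $\sigma_L=0$ otherwise.
\end{prop}

\begin{proof}
Invert the non-zero elements of $A_L^*$ in $H^*(A_L,\F)$. By the localization
theorem \cite{Q} and the resulting fixed point formula \cite{AB}, $\pi_*$ is a
sum over the fixed points of $A_L$ in $Y$.

Suppose that there is a fixed point. The projection of $L$ to $E'$ then fixes a
point of $\mathbb P(\rho')$. Its preimage in $P'$ has a common eigenvector on
which $Z$ acts faithfully, so this projection is isotropic. The same holds for
$E''$, and so $L$ is split, by dimension. Thus $\sigma_L=0$ when $L$ is not
split.

If $L$ is split, the fixed points are the $p^n$ eigenlines of $A_L$ in $\rho$.
At each of them the tangent weights are the non-zero elements of $L'^*$ and of
$L''^*$, with product $(-1)^nQ_0(L')Q_0(L'')$. The sum of the numerators is
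\[
\sum_{\ell\in L^*}\ \prod_{\ell'\in L^*\setminus\{\ell\}}(\gamma+\ell')
=\frac{d}{d\gamma}V(L,\gamma)=(-1)^nQ_0(L).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:segre}
For every odd $p$ and every $n\ge2$, the element $\sigma$ lies outside the
subring of $h^*(P)$ generated by the Chern classes and by all transfers from
proper subgroups. In particular, Chern classes and transfers do not generate
$H^*(P,\mathbb Z)$ modulo its nilradical.
\end{thm}

\begin{proof}
We first show that this subring equals $\T$ in degrees less than
$(p-1)p^{n-1}$, a range which contains $\deg\sigma$. The classes
$\ka_0,\dots,\ka_{n-1},\zeta$ all have degree at least $(p-1)p^{n-1}$. A transfer
from a proper subgroup is a transfer from a maximal subgroup, that is, from some
$C_U$ with $\dim U=1$. The class $\zeta'$ of Lemma~\ref{lem:tr} then has degree
$p^{n-1}$. In our range only its powers with exponent less than $p-1$ can occur,
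so the transfer vanishes by that lemma.

It remains to show that $\sigma\notin\T$. Let $W$ be a Lagrangian subspace of
$E''$. It is a wall of $E$, and every Lagrangian $L$ containing it is split.
Write $Q_r=Q_r(W)$. By Proposition~\ref{prop:segre}, \eqref{eq:dickson} and
\eqref{eq:mui},
\[
\sigma_L=\bigl(V(W,t_L)/t_L\bigr)^{p-1}
\equiv Q_0^{p-1}+Q_0^{p-2}Q_1\,t_L^{p-1}\pmod{t_L^p}.
\]
So $\sigma$ has a residue along $W$, namely
\begin{equation}\label{eq:sigres}
\partial_W\sigma=Q_0(W)^{p-2}Q_1(W).
\end{equation}
This is non-zero because $\dim W\ge1$. Hence $\sigma\notin\T$.
\end{proof}

\begin{rem}
The class $\sigma$ is algebraic, and the cycle map commutes with Chern classes
and transfers. So the Chow ring of $BP$ is not generated by Chern classes and
transfers either. For this question of Totaro at the prime $2$, see Guillot
\cite{Gu}.
\end{rem}

\section{The ring $h^*(P)$}

From now on $p\ge5$. For $n=1$ we have $\E=\T+\F\ka_0$, so that
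$h^*(P)=\E[\zeta]$. The same equality holds for $n=2$.

\begin{thm}\label{thm:two}
Let $n=2$ and $p\ge5$. Then
\[
h^*(P)=\E[\zeta],\qquad\E=\T+\T\sigma+\T\ka_1+\T\ka_0 .
\]
The Poincar\'e series of $h^*(P)$ is
\[
\frac{1-T^{p+1}+T^{(p-1)^2}+T^{p^2-p}-4T^{p^2-p+1}+T^{p^2-1}-4T^{p^2}+5T^{p^2+1}}
{(1-T)^4(1-T^{p^2})}.
\]
The quotient $h^*(P)/\ch(P)$ is a free module of rank one over
$\bigl(S/(y_1^p,\dots,y_4^p)\bigr)[\zeta]$, with generator $\sigma$.
\end{thm}

\begin{proof}
The walls are now all the lines of $E$. We claim that, on any line $W$ with
coordinate $u$,
\begin{equation}\label{eq:three}
\partial_W\sigma=u^{(p-1)(p-2)},\qquad\partial_W\ka_1=u^{(p-1)^2},\qquad
\partial_W\ka_0=u^{p(p-1)}.
\end{equation}
The last two formulae are Theorem~\ref{thm:res}(iii). The first is
\eqref{eq:sigres} if $W\subset E''$, and follows by symmetry if $W\subset E'$.
Any other line $W$ lies in exactly one split Lagrangian $L=L'\oplus L''$. Choose
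coordinates $a$ on $L'$ and $b$ on $L''$ which both restrict to $u$ on $W$, and
take $t_L=a-b$. Then
\[
\sigma_L=(a^{p-1}-b^{p-1})^{p-1}\equiv b^{(p-1)(p-2)}t_L^{p-1}\pmod{t_L^p},
\]
and $\sigma$ vanishes on the other Lagrangians containing $W$. This proves
\eqref{eq:three}.

Next we bound $\E/\T$. The ideal $I$ contains an element which is non-zero on
every Lagrangian. So Theorem~\ref{thm:res}(ii) gives an embedding
\[
\E/\T\hookrightarrow\Hom_\T(I,\T)/\T=\Ext^1_\T(\OO,\T)=:\Omega .
\]
Since $z_1,z_2$ is a regular sequence with degrees summing to $p^2+p+2$, we have
\[
\Omega\cong\Ext^3_S(\OO,S)(-p^2-p-2).
\]
As in the proof of Lemma~\ref{lem:resol}, the $2\times2$ minors of $\Phi$ cut
out the lines of $E$ in $\mathrm{Spec}\,S$, and they generate the ideal of each
line at its generic point. They have grade three, so the Eagon--Northcott
complex \cite[Theorem A2.10]{E} resolves the quotient of $S$ by these minors.
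This quotient is Cohen--Macaulay and generically reduced, hence reduced, and so
it is $\OO$. The resolution is
\begin{multline*}
0\to S(-p-3)\oplus S(-2p-2)\oplus S(-3p-1)\\
\to S(-p-2)^4\oplus S(-2p-1)^4\to S(-p-1)^6\to S .
\end{multline*}
Its dual is a minimal resolution of $\Ext^3_S(\OO,S)$. Thus $\Omega$ has exactly
three minimal generators, of degrees $(p-1)^2$, $p^2-p$ and $p^2-1$. These are
the degrees of $\sigma$, $\ka_1$ and $\ka_0$.

To see that these three classes generate $\Omega$, it is enough to check that
$\sigma\notin\T$, that $\ka_1\notin\T+\T\sigma$, and that
$\ka_0\notin\T+\T\sigma+\T\ka_1$. The first holds by \eqref{eq:three}. Suppose
that one of the others fails. Take residues and evaluate them at the non-zero
vectors of $E$, where the three polynomials in \eqref{eq:three} have value $1$.
We obtain a polynomial $g$ of degree at most $2(p-1)$, with $g(0)=0$ and
$g(v)=1$ for all $v\ne0$. This contradicts \eqref{eq:sum}.

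Therefore $\E/\T=\Omega$ and $\E=\T+\T\sigma+\T\ka_1+\T\ka_0$. In particular
$\E\subseteq h^*(P)$, and Theorem~\ref{thm:res}(iv) gives $h^*(P)=\E[\zeta]$. By
the dual resolution, the series of $\Omega$ is
\[
\frac{T^{(p-1)^2}+T^{p^2-p}+T^{p^2-1}-4T^{p^2-p+1}-4T^{p^2}+6T^{p^2+1}
-T^{p^2+p+2}}{(1-T)^4}.
\]
Adding the series $(1-T^{p+1})(1-T^{p^2+1})/(1-T)^4$ of $\T$, and dividing by
$1-T^{p^2}$, gives the stated formula.

Finally, comparison with Theorem~\ref{thm:chern} shows that the cyclic module
$\E/\C$ has series $T^{(p-1)^2}(1-T^p)^4/(1-T)^4$. By \eqref{eq:three}, the
element $y_j^p\sigma-y_j\ka_1$ has zero residues, so it lies in $\T$. Hence
$\E/\C$ is a quotient of $S/(y_1^p,\dots,y_4^p)$, shifted in degree by
$(p-1)^2$. The two modules have the same series, so they are isomorphic.
\end{proof}

Transfers carry this result over to every $n$. Put $\R=h^*(P)\cap\TT$, so that
\[
\T[\zeta]\subseteq\R[\zeta]\subseteq h^*(P)\subseteq\E[\zeta].
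\]
The ring $\T[\zeta]$ has Krull dimension $n+1$, and the module
$\E[\zeta]/\T[\zeta]$ has dimension $n$.

\begin{thm}\label{thm:general}
Let $p\ge5$. The $\T$--module $\E/\R$ is supported on the isotropic subspaces of
dimension at most $n-3$. Consequently the $\T[\zeta]$--module
$\E[\zeta]/h^*(P)$ has dimension at most $n-2$. For $n=3$, the ring $h^*(P)$
contains every homogeneous element of $\E$ of sufficiently large degree.
\end{thm}

\begin{proof}
Let $\pp$ be a prime of $\T$ whose span $U$ has dimension $j\ge n-2$. We must
show that $(\E/\R)_\pp=0$. Here $P'\cong P_{n-j}$ with $n-j\le2$, so the ring
$\E'$ attached to $P'$ is contained in $h^*(P')$. (For $j=n$ we take $\E'=\F$.)

Let $f\in\E$. It has a residue along every wall containing $U$, and this means
that $f^U\in S(U)\otimes\E'$. Hence $f^U\zeta'^{\,p^j-1}$ belongs to $h^*(C_U)$,
and Lemma~\ref{lem:tr} gives $\Delta f\in\R$. Thus $\Delta\E\subseteq\R$. In
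particular $\Delta\in\E$, so $\Delta^p\in\T$, and $\Delta^p$ annihilates
$\E/\R$.

The restriction of $\Delta^p$ to $U$ is a product of non-zero elements of $U^*$.
None of these lies in $\pp/\pp_U$, because $U$ is the span of $\pp$. So
$\Delta^p\notin\pp$, as required.
\end{proof}

Whether $h^*(P)=\E[\zeta]$ for $n\ge3$ and $p\ge5$ remains open.

\end{document}
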